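\documentclass[fleqn,usenatbib]{mnras}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Div}{\vec\nabla\cdot}
\newcommand{\av}[1]{\langle #1\rangle}

\title[General solution for the relic deformation]{General solution and sharp limits for the relic quadrupole deformation of a neutron star crust}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A neutron star crust that solidifies while the star is deformed keeps a quadrupole moment after the deforming force has decayed. This relic has been computed for selected forces only, and was recently reported to be a few percent of the initial deformation. We solve the linear Newtonian problem for an arbitrary force, including self-gravity, the fluid core, frozen composition and gradual solidification. The relic is given exactly by an integral over the hot state. The kernel of this integral does not depend on the force, and we obtain it in closed form for a thin crust. We reproduce the published percent-level values analytically and show that they require a load that a fluid core cannot bear. For the same forces and a fluid core, the relic fraction is about $10^{-4}$ or less if the crust stays in chemical equilibrium, and about $10^{-3}$ if its composition is frozen. No universal fraction exists, since a relic can arise from a hot state with no quadrupole moment. We also maximize the relic over all axisymmetric quadrupolar forces. For a reference crust in chemical equilibrium with breaking strain $0.1$, the largest ellipticity is $1.6\times10^{-7}|1-14k_2/3|$ at leading order in the thickness, where $k_2$ is the Love number. Frozen composition allows values above $10^{-6}$.
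\end{abstract}

\section{Introduction}

A spinning neutron star that is not symmetric about its spin axis is a source of continuous gravitational waves (CGWs). No such signal has been found. The searches place upper limits on the ellipticity $\epsilon$, and for a few tens of pulsars these are already below the spin-down limit \citep{Abac25,Riles23}. Their interpretation depends on how large a deformation a star can acquire and keep.

One means of keeping a deformation is the elasticity of the crust. \citet{UCB00} wrote the quadrupole moment as an integral of the shear stress and found $\epsilon\sim10^{-6}$ for a crust at breaking strain everywhere. \citet{JMO13} added self-gravity and relativity. \citet{Gittins21} enforced the interface conditions by introducing an explicit deforming force, and found values from $2\times10^{-8}$ to $6\times10^{-7}$. With another force, \citet{MH22} reported $7.4\times10^{-6}$. Most recently, \citet{Maiti26} continued three force models beyond the first failure of the crust. Each force-based value belongs to a chosen force, and none is a maximum over forces.

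\citet[][hereafter K26]{K26} asked how much of a deformation produced in the hot era survives solidification. For three forces they found numerically that $1.4$--$3.8$ percent remains, and they estimated an optimistic relic of $\epsilon\sim10^{-7}$. \citet{K26b} applied the same method to Lorentz forces and found fractions of $0.2$--$3$ percent. Both studies keep the core spherical, solidify the whole crust at once, and take the final matter to be barotropic.

In this paper we remove these three restrictions and solve the problem for all forces at once. We obtain an exact expression for the relic, its closed form for a thin compressible crust, and its maximum. The solution also revises the fractions of K26, and we identify the cause of the difference.

Several of our tools are borrowed. The reciprocal theorem was used by \citet{RC72} to compute changes of the Earth's inertia tensor. It is well known that the fossil of a tidal or rotational bulge is set by the difference between the fluid and elastic responses \citep{BP71,CUL03,KM14}. Thin-crust approximations for that particular force were given by \citet{CUL03} for a uniform star, by \citet{Zdunik08}, and by \citet{Beuthe15} for icy moons. \citet{Giliberti20} and \citet{Giliberti26} found numerically that rotational strain is sensitive to frozen composition.

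Section 2 sets out the equations, and Section 3 solves the hot state. Section 4 derives the relic quadrupole moment. Section 5 gives the ellipticity, the comparison with K26 and the maximum. Section 6 summarizes the results and their limitations.

\section{Mathematical formulation}

\subsection{Background model}

The background is a stable, non-rotating Newtonian star of mass $M$, with pressure $p(r)$, density $\rho(r)$ and gravity $g(r)$, so that $p'=-\rho g$. The density is continuous and decreases to zero at the surface. The solid has shear modulus $\mu(r)$ and occupies $r_c<r<R$. It lies between a fluid core and a thin fluid envelope. We write $\Delta r=R-r_c$, $\Gamma=d\ln p/d\ln\rho$ and $c_s^2=\Gamma p/\rho$.

A compressed element responds with an index $\Gamma_1$. We take $\Gamma_1=\Gamma$ in the fluid and $\Gamma_1\ge\Gamma$ in the solid, and define
\begin{equation}
\gamma=\Gamma^{-1}-\Gamma_1^{-1}.
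\end{equation}
A crust in chemical equilibrium has $\gamma=0$, as in K26. A crust with frozen composition has $\gamma>0$.

For numerical values we use the model of K26, which we call the reference crust:
\begin{equation}
\rho=\rho_c\Theta^2,\qquad p=p_c\Theta^3,\qquad \mu=\mu_c\Theta^2 .
\end{equation}
Here $\Theta$ is linear in $1/r$ and falls from $1$ at $r_c$ to $\Theta_1=0.0535$ at $R$. The envelope continues the profile to $\Theta=0$. In cgs units, $\rho_c=1.4\times10^{14}$, $p_c=9.8\times10^{32}$, $\mu_c=10^{30}$, $g(R)=1.5\times10^{14}$, $R=1.2\times10^6$ and $M=3.0\times10^{33}$. The thickness is $\Delta r=0.1R$.

\subsection{Deformed states}

The hot state A is a fluid equilibrium under a force density $\vec f$:
\begin{equation}
\vec\nabla\delta p_a+\delta\rho_a\,g\,\vec e_r+\rho\vec\nabla\delta\Phi_a=\vec f .
\label{eq:hot}
\end{equation}
Throughout, $\delta\Phi$ is the potential generated by the corresponding $\delta\rho$ in the whole star. Relative to cold matter at the same pressure, a hot element has the fractional excess volume
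\begin{equation}
q=\frac{\delta p_a}{\Gamma p}-\frac{\delta\rho_a}{\rho}.
\label{eq:qdef}
\end{equation}
In the notation of K26, $q=Q/(\Gamma p)$, and their amplitude is $\zeta=\max|\Gamma q|$.

The crust solidifies free of stress in state A. The force and the excess volume then disappear, and the star moves by $\vec\xi$ to the cold state B. The Eulerian change of density is $-\Div(\rho\vec\xi)$, and the Lagrangian change of pressure is
\begin{equation}
\Delta p=-\Gamma_1p\,(\Div\vec\xi+q).
\label{eq:closure}
\end{equation}
For $\gamma=0$ this is eq.~(16) of K26. We mark the deviation of state B from the background by an asterisk. It satisfies
\begin{equation}
\vec\nabla\delta p_*+\delta\rho_*\,g\,\vec e_r+\rho\vec\nabla\delta\Phi_*=\Div\tau ,
\label{eq:cold}
\end{equation}
where $\tau=2\mu\sigma(\vec\xi)$ in the solid, $\tau=0$ in the fluid, and
\begin{equation}
\sigma_{ij}(\vec\xi)=\tfrac12(\nabla_i\xi_j+\nabla_j\xi_i)-\tfrac13 g_{ij}\Div\vec\xi .
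\end{equation}
At $r_c$ and $R$, both $\xi_r$ and $\delta p_*-\tau_{rr}$ are continuous, and $\tau_{r\theta}=0$.

Only the $l=2$ polar part contributes to the quadrupole moment. All five such harmonics obey the same radial equations, so we use $P_2(\cos\theta)$. A scalar and its radial amplitude are denoted by the same letter. As in K26,
\begin{equation}
\cQ=\int\delta\rho\,r^2P_2\,dV,\qquad \epsilon=\frac{5\cQ}{2MR^2},
\end{equation}
but our integral includes the core.

For a vector $\vec v=aP_2\vec e_r+r\beta P_{2,\theta}\vec e_\theta$ we have $\Div\vec v=a'+2a/r-6\beta$. Its shear is described by $\beta$ and by
\begin{equation}
s=\Div\vec v-\frac{3a}{r}+9\beta,\qquad \omega=r\beta'+\frac ar .
\label{eq:strain}
\end{equation}
The components are $\sigma_{rr}=\frac23sP_2$, $\sigma_{r\theta}=\frac12\omega P_{2,\theta}$ and $\sigma_{\theta\theta}-\sigma_{\phi\phi}=3\beta\sin^2\theta$. The von Mises strain $\bar\sigma=(\sigma_{ij}\sigma^{ij}/2)^{1/2}$ is therefore given by
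\begin{equation}
\bar\sigma^2=\tfrac13s^2P_2^2+\tfrac94\beta^2\sin^4\theta+\tfrac14\omega^2P_{2,\theta}^2 .
\label{eq:mises}
\end{equation}

With $\delta\rho_v=-\Div(\rho\vec v)$, let $L(\vec v)$ be the quadrupole moment of $\delta\rho_v$. We also need the symmetric forms of the fluid and elastic energies,
\begin{align}
\cF(\vec u,\vec v)&=\int\Big[\frac{c_s^2}{\rho}\delta\rho_u\delta\rho_v+\delta\Phi_u\delta\rho_v \nonumber\\
&\qquad\quad+(\Gamma_1-\Gamma)p\,(\Div\vec u)(\Div\vec v)\Big]dV,\\
\cE(\vec u,\vec v)&=\int2\mu\,\sigma(\vec u):\sigma(\vec v)\,dV\nonumber\\
&=\frac{4\pi}{5}\int_{r_c}^R\mu\left(\tfrac43s_us_v+24\beta_u\beta_v+6\omega_u\omega_v\right)r^2dr .
\label{eq:E}
\end{align}
By the Antonov--Lebovitz theorem, $\int(c_s^2\delta\rho^2/\rho+\delta\rho\,\delta\Phi)dV\ge0$ for every non-radial perturbation of a spherical star with $c_s^2>0$ \citep{Lebovitz65,BT08}. Hence both forms are non-negative.

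\section{Deformation before solidification}

We write the force as
\begin{equation}
\vec f=\rho\,(A_2P_2\vec e_r+B_2P_{2,\theta}\vec e_\theta),
\end{equation}
with arbitrary smooth functions $A_2(r)$ and $B_2(r)$. As shown by K26, the two components of eq.~(\ref{eq:hot}) give
\begin{equation}
\delta p_a=\rho\,(rB_2-\delta\Phi_a),\qquad q=\frac{(rB_2)'-A_2}{g}.
\label{eq:q}
\end{equation}
We now introduce two auxiliary displacements.

The first, $\vec\xi_0$, is defined by $a_0=\delta p_a/p'$ and $\Div\vec\xi_0=-q$. Explicitly,
\begin{equation}
a_0=\frac{\delta\Phi_a-rB_2}{g},\qquad
6\beta_0=\frac{\delta\Phi_a'-A_2}{g}+\Big(\frac2r-\frac{g'}{g}\Big)a_0 .
\label{eq:xi0}
\end{equation}
By eqs.~(\ref{eq:qdef}) and (\ref{eq:closure}), it changes the Eulerian density and pressure by $-\delta\rho_a$ and $-\delta p_a$. It would thus return a star without rigidity to spherical symmetry.

The second, $\vec\eta_f$, is the equilibrium tide of a fluid star in the external potential $-r^2P_2$. It is divergence-free. Its radial amplitude $h$ satisfies $gh=r^2-\delta\Phi_f$, where $\delta\rho_f=-\rho'h$. Since $c_s^2\delta\rho_f/\rho+\delta\Phi_f=r^2$, we have
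\begin{equation}
\cF(\vec\eta_f,\vec v)=L(\vec v)\quad\text{for all }\vec v .
\label{eq:ftide}
\end{equation}
The Poisson equation reduces to Clairaut's equation,
\begin{equation}
r^2h''+2(U-1)rh'-4h=0,\qquad U=4\pi G\rho r/g\le3 .
\label{eq:clairaut}
\end{equation}
Outside the star $gh=r^2+2k_2R^5/r^3$, which defines the Love number $k_2$. Equation~(\ref{eq:clairaut}) has bounded coefficients, so $h$ and $h'$ vary little across a thin crust. There
\begin{equation}
h/r\simeq(1+2k_2)e_0,\qquad h'\simeq(4-2k_2)e_0,\qquad e_0\equiv R/g .
\label{eq:h}
\end{equation}
The core enters our thin-crust results only through $k_2$. A star with $\Gamma=2$ throughout has $k_2=0.26$. The Cowling limit $k_2=0$ is closest to the setting of K26.

We multiply eq.~(\ref{eq:hot}) by $\vec\eta_f$ and integrate. The pressure term vanishes, and the other two give $\int\delta\rho_a(gh+\delta\Phi_f)P_2\,dV$. Hence the initial quadrupole moment is
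\begin{equation}
\cQ_a=\frac{4\pi}{5}\int\rho\left[hA_2+(rh'+2h)B_2\right]r^2dr .
\label{eq:Qa}
\end{equation}

\section{Residual deformation after solidification}

\subsection{Exact expression}

Put $\vec\xi=\vec\xi_0+\vec u$. Because $\vec\xi_0$ cancels the hot perturbation,
\begin{equation}
\delta\rho_*=\delta\rho_u,\qquad \delta p_*=c_s^2\delta\rho_u-(\Gamma_1-\Gamma)p\,\Div\vec u .
\end{equation}
We multiply eq.~(\ref{eq:cold}) by any $\vec v$ with continuous $v_r$ and integrate by parts, using $g=-c_s^2\rho'/\rho$. The interface terms cancel by continuity of the traction, and
\begin{equation}
\cF(\vec u,\vec v)+\int\tau:\sigma(\vec v)\,dV=0 .
\label{eq:weak}
\end{equation}
Equivalently, $(\cF+\cE)(\vec u,\vec v)=-\cE(\vec\xi_0,\vec v)$.

Let $\vec\eta$ be the displacement that the potential $-r^2P_2$ produces in the spherical star with an unstressed solid crust. It satisfies
\begin{equation}
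(\cF+\cE)(\vec\eta,\vec v)=L(\vec v)\quad\text{for all }\vec v .
\label{eq:etide}
\end{equation}
Choosing $\vec v=\vec u$ here and $\vec v=\vec\eta$ in eq.~(\ref{eq:weak}), we find the relic moment
\begin{equation}
\cQ_*=L(\vec u)=-\cE(\vec\xi_0,\vec\eta).
\label{eq:recip}
\end{equation}

To make this explicit we need the radial equations for $\vec\eta$. From here on, perturbations without a subscript refer to $\vec\eta$. We define $\hat h=(r^2-\delta\Phi)/g$, $w=a-\hat h$ and
\begin{align}
&T=\tfrac43\mu s,\qquad V=\mu\omega,\qquad N=\delta p-\rho g\hat h-T,\nonumber\\
&Z=\Delta p-T=N-\rho gw,\qquad \Sigma=\gamma Z-T/\Gamma_1 .
\end{align}
Here $V$ is the tangential traction, and $N$ is the normal load in excess of the hydrostatic pressure. Both vanish in a static fluid, so the interface conditions are
\begin{equation}
N=V=0\quad\text{at }r_c\text{ and }R .
\label{eq:bc}
\end{equation}
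With $\delta\rho=\delta p/c_s^2-\gamma\rho\Delta p/p$, the tangential and radial force balances become
\begin{align}
(r^3V)'&=r^2\left(N+\tfrac32T+4\mu\beta\right),\label{eq:V}\\
\rho\,(N/\rho)'&=\rho g\Sigma/p+(3T-6V)/r .\label{eq:N}
\end{align}
We next use $\Div\vec\eta=-(Z+T)/(\Gamma_1p)$ in eq.~(\ref{eq:strain}) and in the derivative of $Z=N-\rho gw$. This gives
\begin{align}
s&=9\beta-\frac{3a}{r}-\frac{Z+T}{\Gamma_1p},\label{eq:s}\\
Z'&=p'\Big[6\beta-\hat h'-\frac{2\hat h}{r}+\Big(\frac{g'}{g}-\frac2r\Big)w\Big]+\frac{3T-6V}{r}.\label{eq:Z}
\end{align}

In eq.~(\ref{eq:recip}) we insert $s_0=-q-3a_0/r+9\beta_0$ and $\omega_0=r\beta_0'+a_0/r$. We integrate the term in $\beta_0'$ by parts with eqs.~(\ref{eq:bc}) and (\ref{eq:V}). The result is
\begin{equation}
\cQ_*=\frac{4\pi}{5}\int_{r_c}^R\Big[Tq+(3T-6V)\frac{a_0}{r}+6N\beta_0\Big]r^2dr .
\label{eq:main}
\end{equation}
This holds for any force, any thickness and any $\mu/p$. The kernel $(T,V,N)$ depends only on the background. No subtraction of two nearly equal moments is needed.

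\subsection{Kernel for a thin crust}
\label{sec:thin}

We expand in $\chi=\Delta r/R$ and $\mu/p$, at first with $\gamma p/\mu$ fixed. The strains $s$ and $\beta$ are $O(e_0)$, with $Z=O(pe_0)$ and $w=O(e_0\Delta r)$. Equation~(\ref{eq:N}) gives $N=O(\mu e_0)$, and eq.~(\ref{eq:V}) gives $V=O(\chi\mu e_0)$. Since $r\beta'=\omega-a/r=O(e_0)$, the function $\beta$ is constant up to $O(\chi e_0)$. The density differs from $-\rho'\hat h$ by only $O(\rho e_0\mu/p)$, so $\hat h$ may be replaced by $h$.

At leading order, eqs.~(\ref{eq:Z}) and (\ref{eq:s}) then give
\begin{align}
Z&=Dp+C,\qquad D=6\beta-(6+2k_2)e_0,\label{eq:Zthin}\\
s&=9\beta-3(1+2k_2)e_0-(D+C/p)/\Gamma_1,\label{eq:sthin}
\end{align}
with two constants $\beta$ and $C$. Equation~(\ref{eq:N}) becomes $(N/\rho)'=g\Sigma/p$. Because $N$ vanishes at both ends, an integration by parts with $\rho=-p'/g$ gives $\int N\,dr=\int\Sigma\,dr$. The conditions (\ref{eq:bc}) on $N$ and on $V$ therefore reduce to
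\begin{equation}
\int_{r_c}^R\frac{\Sigma}{p}\,dr=0,\qquad
\int_{r_c}^R\left(\Sigma+\tfrac32T+4\mu\beta\right)dr=0 .
\label{eq:cond}
\end{equation}
These are two linear equations for $C$ and $\beta$. They state that
\begin{equation}
W=\frac{1}{e_0^2}\Big\langle s^2+18\beta^2+\frac{3\gamma Z^2}{4\mu p}\Big\rangle
\label{eq:W}
\end{equation}
is stationary, where
\begin{equation}
\av{X}=\frac1{I_\mu}\int_{r_c}^R\mu X\,dr,\qquad I_\mu=\int_{r_c}^R\mu\,dr .
\end{equation}
The function $W(\beta,C)$ is strictly convex, so the solution is unique. This determines the kernel for arbitrary profiles of $\mu$, $\Gamma$ and $\Gamma_1$. Two cases are especially simple. We write $s=Se_0$.

\textit{Chemical equilibrium.} Let $\gamma=0$ and let $\Gamma$ be constant in the crust. Define
\begin{equation}
\kappa=\frac{6+2k_2}{\Gamma}-3(1+2k_2),\qquad j=9-\frac6\Gamma .
\end{equation}
Then $s=\kappa e_0+j\beta-C/(\Gamma p)$, and eqs.~(\ref{eq:cond}) read
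\begin{equation}
\av{s/p}=0,\qquad j\av{s}+18\av{\beta}=0 .
\label{eq:cond0}
\end{equation}
With $\nu=1-\av{p^{-1}}^2/\av{p^{-2}}$, the solution is
\begin{equation}
S=\frac{18\kappa}{18+\nu j^2}\Big(1-\frac{\av{p^{-1}}}{p\av{p^{-2}}}\Big),\qquad
W=\frac{18\nu\kappa^2}{18+\nu j^2}.
\label{eq:Seq}
\end{equation}
For $\mu\propto\rho$ the averages are uniform in $p$. Then $\nu=1-x(\ln x)^2/(1-x)^2$, where $x=p(R)/p_c$. For $x\ll1$ the bracket in $S$ differs from unity only near the top of the solid, where it reaches about $1+\ln x$. This accounts for the strain peak found there by \citet{Gittins21}. The reference crust has $\Gamma=3/2$ and $\nu=0.99$, so below this top layer
\begin{equation}
S\simeq\frac{18}{43}\Big(1-\frac{14}{3}k_2\Big).
\label{eq:S32}
\end{equation}

The leading-order kernel vanishes when $\kappa=0$, for the following reason. A column lifted radially by $h$ spreads over a larger area and feels weaker gravity. Its pressure drops by the fraction $h'+2h/r$, and its volume grows by the fraction $(h'+2h/r)/\Gamma$. If this equals $3h/r$, the expansion is isotropic and causes no shear. This happens at $k_2=3/14$ for $\Gamma=3/2$ and at $k_2=1/3$ for $\Gamma=4/3$. These values bracket $k_2=0.26$, so Newtonian neutron star models lie close to the cancellation.

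\textit{Frozen composition.} For $\gamma p/\mu\gg1$, the last term of eq.~(\ref{eq:W}) drives $D$ and $C$ to zero. Then $\beta=(1+k_2/3)e_0$ and
\begin{equation}
S=6-3k_2,\qquad W=S^2+2(3+k_2)^2,
\label{eq:Sfr}
\end{equation}
for any profiles of $\mu$ and $\Gamma$. The terms dropped from eq.~(\ref{eq:Z}) now add $O(\chi\gamma pe_0)$ to $N$ and $O(\chi^2\gamma pe_0)$ to $V$. The traction $V$ thus remains negligible if $1\ll\gamma p/\mu\ll\chi^{-2}$. The ratio $\Gamma_1/\Gamma\simeq1.1$ quoted by \citet{Giliberti26} gives $\gamma p/\mu\sim50$, in the upper part of this range.

\subsection{Gradual solidification}

A real crust grows outward while the force decays. We treat this incrementally, as is usual for accreted bodies \citep{BG63}, and keep the background fixed. At time $t$ the solid occupies $r_c<r<r_s(t)$. The force and the excess volume follow any sequence that obeys eq.~(\ref{eq:q}) and ends at zero. This sequence defines $\vec\xi_0(t)$, and the velocity of the matter is $\partial_t(\vec u-\vec\xi_0)$.

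Each layer is free of stress when it solidifies. The time derivative of the force balance therefore has no contribution from the moving front, and
\begin{equation}
(\cF_t+\cE_t)(\partial_t\vec u,\vec v)=\cE_t(\partial_t\vec\xi_0,\vec v).
\end{equation}
The subscript $t$ means that the top of the solid is at $r_s(t)$. The step that led to eq.~(\ref{eq:recip}) now gives
\begin{equation}
\cQ_*=\int\cE_t(\partial_t\vec\xi_0,\vec\eta_t)\,dt .
\label{eq:grad}
\end{equation}
The kernel of Section~\ref{sec:thin} applies at each time, with the integrals ending at $r_s(t)$. If a force of fixed shape decays monotonically, eq.~(\ref{eq:grad}) is a weighted mean of eq.~(\ref{eq:main}) over the partial crusts. The weight is the fraction of the force lost at each stage. Below we take solidification to be complete before the force decays, as K26 do.

\section{Ellipticity}

\subsection{Relic fraction}

Consider forces of the type used by K26. They vanish in the core, and $A_2$ and $B_2$ are comparable and vary on the scale $\Delta r$. Then $q\simeq RB_2'/g$, and eq.~(\ref{eq:xi0}) shows that $a_0/r$ and $\beta_0$ are $O(\chi q)$. Only the first term of eq.~(\ref{eq:main}) survives:
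\begin{equation}
\epsilon_*=\epsilon_\mu\av{Sq},\qquad \epsilon_\mu=\frac{8\pi RI_\mu}{3gM}.
\label{eq:eps}
\end{equation}
For the reference crust, $I_\mu\simeq4.2\times10^{34}$ erg cm$^{-2}$ and $\epsilon_\mu\simeq9.4\times10^{-7}$.

The relic thus measures the excess volume of the hot matter, and it is not determined by the initial ellipticity $\epsilon_a$. For example, $A_2=-(2+rh'/h)B_2$ makes $\cQ_a$ vanish exactly in eq.~(\ref{eq:Qa}), whereas eq.~(\ref{eq:eps}) does not depend on $A_2$ at leading order. Such a star acquires its entire quadrupole moment on cooling. For nearby forces, $\epsilon_*/\epsilon_a$ is arbitrarily large and of either sign.

For $A_2=B_2$, $\mu\propto\rho$ and constant $S$, an integration by parts in eq.~(\ref{eq:eps}) gives
\begin{equation}
\frac{\epsilon_*}{\epsilon_a}=\frac{4S\Lambda}{3(7+4k_2)}\,\frac{\mu_c}{\rho_cgR},\qquad
\Lambda=-R\,\frac{\int\rho'B_2\,dr}{\int\rho B_2\,dr}.
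\label{eq:frac}
\end{equation}
For the reference crust, $\mu_c/(\rho_cgR)=4.0\times10^{-5}$.

Let $z=(R-r)/\Delta r$. In Models I, II and III of K26, $B_2$ is proportional to $z^2(1-z)^2$ multiplied by $1$, $e^{-100(z-0.8)^2}$ and $e^{-100(z-0.2)^2}$, respectively. For a thin crust $\Theta=\Theta_1+(1-\Theta_1)z$, so that
\begin{equation}
\Lambda=\frac{2(1-\Theta_1)}{\chi}\,\frac{\overline\Theta}{\overline{\Theta^2}},
\end{equation}
where a bar is an average weighted by $B_2$. The mean and variance of $z$ in the three models are $(1/2,1/28)$, $(0.766,0.0040)$ and $(0.234,0.0040)$. Table~\ref{tab} lists the resulting fractions. For chemical equilibrium and $k_2=0.26$ we have $\kappa=-0.21$. The fraction is then smaller still, and the $O(\chi)$ terms may be as large as the leading one.

\begin{table}
\centering
\caption{Relic fraction $\epsilon_*/\epsilon_a$, in percent, for the three forces of K26. The last row is taken from their published moments.}
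\label{tab}
\begin{tabular}{lccc}
\hline
Model & I & II & III\\
$\Lambda$ & 32 & 24 & 66\\
\hline
Equilibrium, $k_2=0$ & 0.010 & 0.008 & 0.021\\
Frozen, $k_2=0$ & 0.15 & 0.11 & 0.30\\
Frozen, $k_2=0.26$ & 0.11 & 0.08 & 0.23\\
\hline
Equations of K26, eq.~(\ref{eq:K}) & 1.9 & 1.4 & 3.8\\
K26, numerical & 1.9 & 1.4 & 3.8\\
\hline
\end{tabular}
\end{table}

Since $|q|\le\zeta/\Gamma$, the largest relic for this type of force is $\epsilon_\mu\av{|S|}\zeta/\Gamma$. For $k_2=0$ this is about $3\times10^{-7}\zeta$ in chemical equilibrium and $4\times10^{-6}\zeta$ for frozen composition. The thermal limit $\zeta<10^{-2}$ of K26 then gives $3\times10^{-9}$ and $4\times10^{-8}$.

\subsection{Origin of the percent-level fraction}

The first row of fractions in Table~\ref{tab} is about 180 times smaller than the result of K26 for the same matter and forces. To find the reason, we solve their eqs.~(30)--(33) and (36) by the same expansion, neglecting $\delta\Phi$.

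Their variables $R_2$, $U_2$ and $Y_2$ are $a/r$, $\beta$ and $r^3V$ for the displacement $\vec\xi$. Their eq.~(30) implies $X_2=r^3(\delta p_a-\delta p_*)$. With $y=r\rho'/\rho$, their equations become
\begin{align}
&rR_2'+(3+y)R_2-6U_2=(\delta\rho_a-\delta\rho_*)/\rho,\label{eq:K1}\\
&\rho\Big(\frac{\delta p_*}{\rho}\Big)'=-\frac{6Y_2}{r^4}-\frac{4\mu}{r}\left[q+(3+2y)R_2-3(3+y)U_2\right],\label{eq:K2}\\
&Y_2'=r^2\left[\delta p_*+22\mu U_2-2\mu(3+y)R_2-2\mu q\right].\label{eq:K3}
\end{align}
Their boundary conditions are $Y_2=0$ and $\sigma_{rr}=0$, that is $rR_2'+3U_2=0$, at both ends.

Here $y=O(\chi^{-1})$ and $\delta\rho_a\simeq-R(\rho B_2)'/g$. Both $B_2$ and $B_2'$ vanish at the ends. Equation~(\ref{eq:K1}) and the conditions on $\sigma_{rr}$ then give $R_2\simeq-B_2/g$ and $U_2=O(B_2/g)$. Integrating eq.~(\ref{eq:K3}) across the crust, we find
\begin{equation}
\int\delta p_*\,dr\simeq2\int\mu\,(yR_2+q)\,dr=\frac{4\mu_c\Lambda}{\rho_cg}\int\rho B_2\,dr .
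\end{equation}
Thus $\delta p_*=O(\mu q)$, and eq.~(\ref{eq:K2}) shows that $\delta p_*/\rho$ is constant at leading order. With $\int\rho\,dr\simeq p_c/g$ and $\delta\rho_*=\delta p_*/c_s^2$, it follows that
\begin{equation}
g\int\delta\rho_*\,dr\simeq\delta p_*(r_c)\simeq\frac{4\mu_c\Lambda}{p_c}\int\rho B_2\,dr .
\label{eq:load}
\end{equation}
The relic moment is $(4\pi/5)R^4\int\delta\rho_*\,dr$. Division by eq.~(\ref{eq:Qa}) gives
\begin{equation}
\Big(\frac{\epsilon_*}{\epsilon_a}\Big)_{\rm K26}\simeq\frac47\,\frac{\mu_c}{p_c}\,\Lambda .
\label{eq:K}
\end{equation}
This reproduces all three published values without a free parameter (Table~\ref{tab}), more closely than the order of the expansion guarantees.

Equation~(\ref{eq:load}) shows that the whole weight of this relic rests on the core, as an excess pressure at $r_c$. A static fluid core requires $\delta p_*+\rho\,\delta\Phi_*-\tau_{rr}=0$ there, and the condition $\sigma_{rr}=0$ does not enforce this. A fluid core yields until the load is compensated, and what remains is of higher order in $\chi$. The coefficient $4/7$ is also affected by the terms of relative order $\mu/p$ that K26 omit. \citet{K26b} use the same boundary conditions, so their fractions should be re-evaluated with eq.~(\ref{eq:main}).

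\subsection{Maximum relic}

We first give two exact inequalities. They use only eq.~(\ref{eq:weak}), so they apply to a shear stress $\tau$ of any origin and angular form. This includes stresses left by gradual solidification or by yielding.

\textit{Limit set by the energy.} Let $\vec\psi=\vec\eta_f-\vec\eta$. Then $\Delta\lambda=L(\vec\psi)$ is the amount by which the crust lowers the tidal deformability $\lambda=2k_2R^5/G$. Equations~(\ref{eq:ftide}) and (\ref{eq:etide}) give $\cF(\vec\psi,\vec v)=\cE(\vec\eta,\vec v)$, and hence
\begin{equation}
\cF(\vec\psi,\vec\psi)+\cE(\vec\eta,\vec\eta)=\cE(\vec\eta,\vec\eta_f)=\cF(\vec\psi,\vec\eta_f)=\Delta\lambda .
\end{equation}
By eq.~(\ref{eq:weak}), $\cQ_*=\cF(\vec\eta_f,\vec u)=\cF(\vec\psi,\vec u)-\int\tau:\sigma(\vec\eta)\,dV$. The Cauchy--Schwarz inequality gives
\begin{equation}
\cQ_*^2\le2E\,\Delta\lambda,\qquad E=\frac12\cF(\vec u,\vec u)+\int\frac{\tau:\tau}{4\mu}\,dV,
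\label{eq:energy}
\end{equation}
where $E$ is the stored energy. Equality holds for the relic of the tidal force, for which $\vec\xi=-\vec\eta$ and $\vec u=\vec\psi$. No history produces a given relic with less energy.

For a thin crust, $\Delta\lambda=(16\pi/15)R^2e_0^2I_\mu W$. This allows an independent test of our kernel, because the relic fraction of the tidal force is $\Delta\lambda/\lambda$. The star of \citet{Gittins21} has $\Gamma=2$, $M=1.4M_\odot$ and $R=10$ km, with $\mu=10^{16}\rho$ for $\rho<2\times10^{14}$ in cgs units. Thus $I_\mu=8.3\times10^{34}$ erg cm$^{-2}$, $\kappa=-1.30$ and $W=0.56$, and we obtain $\Delta\lambda/\lambda=5.8\times10^{-7}$. The published numerical value is $2.2\times10^{-8}/(3.1\times10^{-2})=7.1\times10^{-7}$ \citep[][table 1]{MH22}. The difference of 20 percent is consistent with an $O(\chi)$ error.

\textit{Limit set by the strain.} Let $\tilde\eta$ be any displacement that satisfies eq.~(\ref{eq:ftide}). Then
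\begin{equation}
\cQ_*=-\int\tau:\sigma(\tilde\eta)\,dV .
\label{eq:sum}
\end{equation}
The von Mises condition $\bar\sigma\le\sigma_c$ means $\tau:\tau\le8\mu^2\sigma_c^2$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}
\cQ_*^2\le4\sigma_c^2\,\cE(\tilde\eta,\tilde\eta)\int\mu\,dV .
\label{eq:yield}
\end{equation}
With $\tilde\eta=\vec\eta_f$, eq.~(\ref{eq:sum}) is the known stress integral \citep{UCB00,JMO13}. For $\gamma=0$, however, every displacement with density perturbation $-\rho'h$ is admissible, and this freedom lowers the limit greatly. The solution (\ref{eq:Seq}) is admissible in the limit $\mu\to0$, which leaves its strain unchanged. Hence, for a thin crust in chemical equilibrium,
\begin{equation}
|\epsilon_*|\le(15W)^{1/2}\sigma_c\epsilon_\mu\le\Big(\frac{270}{18+j^2}\Big)^{1/2}|\kappa|\,\sigma_c\epsilon_\mu .
\label{eq:upper}
\end{equation}
For a star without an axis of symmetry, the limit on $|I_{xx}-I_{yy}|/I_{zz}$ is larger by $2/\sqrt3$. This is the ratio of the norms of $\sin^2\theta\cos2\phi$ and $P_2$.

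\textit{The optimal force.} For axisymmetric $l=2$ relics we can find the maximum itself. Take a thin crust with $\gamma=0$, $\mu\propto\rho$ and constant $\Gamma$ in the range $1<\Gamma\le2$. Let $s_*$, $\beta_*$ and $\omega_*$ describe the strain in state B. Its stress obeys eqs.~(\ref{eq:bc})--(\ref{eq:N}), with $N=\delta p_*+\rho\,\delta\Phi_*-\tau_{rr}$. Thus $\omega_*=O(\chi\sigma_c)$, and $s_*$ and $\beta_*$ satisfy eq.~(\ref{eq:cond0}).

The fluid tide has $s=(6-3k_2)e_0$ and $\beta=(1+k_2/3)e_0$. Equation~(\ref{eq:sum}) then gives
\begin{equation}
\epsilon_*=-\epsilon_\mu\left[(6-3k_2)\av{s_*}+6(3+k_2)\av{\beta_*}\right]=-\kappa\,\epsilon_\mu\av{s_*}.
\end{equation}
At the pole, eq.~(\ref{eq:mises}) requires $|s_*|\le\sqrt3\sigma_c$. Put $p_m=p_c\sqrt x$. Because $\av{s_*/p}=0$,
\begin{equation}
|\av{s_*}|=|\av{s_*(1-p_m/p)}|\le\sqrt3\sigma_c\av{|1-p_m/p|}.
\end{equation}
Evaluating the last average, we obtain
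\begin{equation}
|\epsilon_*|\le\epsilon_{\max}=\sqrt3\,|\kappa|\,\frac{1-\sqrt x}{1+\sqrt x}\,\sigma_c\epsilon_\mu .
\label{eq:max}
\end{equation}

Equality holds for $s_*=\sqrt3\sigma_c\,{\rm sgn}(p-p_m)$ with the constant $\beta_*=-j\av{s_*}/18$. This strain satisfies eq.~(\ref{eq:cond0}). Since $j\le6$, we have $\beta_*^2\le\sigma_c^2/3$, so $\bar\sigma\le\sigma_c$ at the equator as well as at the pole. The same then holds at all latitudes, because eq.~(\ref{eq:mises}) with $\omega=0$ is convex in $\sin^2\theta$.

It remains to exhibit the force. For a force that vanishes in the core, the steps leading to eqs.~(\ref{eq:Zthin}) and (\ref{eq:sthin}) apply to $\vec\xi$, with no tidal potential and with eq.~(\ref{eq:closure}). They give $s_*=-q+j\beta_*-C_*/(\Gamma p)$, where eq.~(\ref{eq:cond0}) fixes $\beta_*$ and $C_*$ uniquely. The optimal strain is therefore produced by
\begin{equation}
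q=j\beta_*-s_*,\qquad B_2=\frac gR\int_{r_c}^rq\,dr,\qquad A_2=0 .
\end{equation}
Smoothing the step in $q$ brings the relic arbitrarily close to $\epsilon_{\max}$. Equation~(\ref{eq:max}) is thus sharp at leading order.

\textit{Values.} We scale to $\sigma_c=0.1$ \citep{HK09}. For the reference crust,
\begin{equation}
\epsilon_{\max}\simeq1.6\times10^{-7}\,\Big|1-\frac{14}{3}k_2\Big|\,\frac{\sigma_c}{0.1}.
\end{equation}
By eq.~(\ref{eq:upper}), stresses of any other angular form can raise $\cQ_*$ by a factor of at most $1.5$. Model I of K26, scaled to the same strain, would give $4\times10^{-6}$.

For the $\Gamma=2$ star used above, with $I_{zz}=10^{45}$ g cm$^2$, the same two formulae place the maximum over all stresses between $3.4\times10^{-7}$ and $5.0\times10^{-7}$. The upper value includes the factor $2/\sqrt3$. Within the accuracy of the expansion it equals the largest value of \citet{Gittins21}, $5.7\times10^{-7}$. It lies far below the $7.4\times10^{-6}$ of \citet{MH22}. Their force has $q\ne0$ by eq.~(\ref{eq:q}), so the barotropic fluid star that they subtract cannot be in equilibrium.

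Frozen composition restores larger values. Take the reference crust with $k_2=0$. The tidal relic has its greatest strain at the pole, and eq.~(\ref{eq:Sfr}) shows that it reaches $\sqrt3\sigma_c\epsilon_\mu W/S=1.5\times10^{-6}$. For an upper limit we use $\tilde\eta=\vec\eta_f$ in eq.~(\ref{eq:yield}). Equation~(\ref{eq:clairaut}) gives $\omega=[(2-U)h'+4h/r]/3\le4e_0$ for this field. Thus $W$ in eq.~(\ref{eq:upper}) is replaced by at most $54+\frac92\cdot4^2=126$, and $|\epsilon_*|\le4.1\times10^{-6}$.

\section{Summary and discussion}

We have determined the quadrupole moment that a neutron star keeps from its hot era, for an arbitrary deforming force. Equations~(\ref{eq:main}), (\ref{eq:grad}), (\ref{eq:energy}) and (\ref{eq:yield}) are exact within linear Newtonian theory. The closed forms, and the numbers derived from them, hold at leading order in $\Delta r/R$ and $\mu/p$. Their errors should be a few tens of percent, and larger near $\kappa=0$.

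For forces acting in the crust, the relic is set by the excess volume of the hot matter. It is not a fixed fraction of the initial ellipticity. The percent-level fractions reported earlier follow from boundary conditions under which the core carries the load. With a fluid core, the same forces leave about $10^{-4}$ or less in chemical equilibrium and about $10^{-3}$ with frozen composition.

The composition also controls the maximum. In chemical equilibrium, the interface conditions tie the radial strain to the tangential strain, and their contributions to the quadrupole moment nearly cancel. In the models considered, no history then gives more than several times $10^{-7}$. Within this framework, a CGW detection of an elastic deformation with $\epsilon\gtrsim10^{-6}$ would indicate a crust that is not barotropic.

We have assumed an isotropic solid with continuous density. We have also neglected rotation, relativity and the spherical contraction of the cooling star. Density jumps between crustal layers add buoyancy, and we expect them to act like frozen composition. Relativity will shift the point of cancellation. Both should be included before the limits are applied to individual pulsars.

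\section*{Data availability}
No new data were generated. All values follow from the formulae above and from the cited papers.

\end{document}
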